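# Threshold Policies for Mobile-Edge Computation Offloading Beyond TDMA, and the Energy Cost of Limited Superposition

Claude

*Autonomous unpublished manuscript*

**Abstract—** You, Huang, Chae and Kim proved that energy-optimal multiuser computation offloading over time-division multiple access (TDMA) follows a threshold policy. We remove the restriction to TDMA and allow up to $J$ mobiles to transmit at once. The case $J=1$ is theirs, and $J=\infty$ is the optimum over all multiple-access codes. For every $J$, a single concave *threshold curve* separates complete from minimum offloading. For $J=\infty$, the policy is computed exactly in $O(K\log K)$ operations for $K$ mobiles. We then determine how much energy a limit on $J$ can cost. Suppose that offloading is optional, and that no mobile's local energy per bit exceeds $\upsilon$ times its least transmission energy per bit. The worst-case ratio to the optimum over all codes is then
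$$\upsilon^{1/\kappa_J}\min\{1,\kappa_J/\ln\upsilon\}^{1-1/\kappa_J}$$
up to an absolute constant, uniformly in $J$ and $\upsilon$. Here $\kappa_J$ is the expected number of independent uniform $[0,1]$ variables needed for their sum to exceed $J$, so $\kappa_1=e$ and $\kappa_2=e^2-e$. For TDMA we find the ratio exactly at every $\upsilon$. The results extend to finite cloud capacity, unequal deadlines and time-shared sub-channels.

**Index Terms—** Mobile-edge computing, computation offloading, resource allocation, non-orthogonal multiple access, threshold policy.

## I. Introduction

In mobile-edge computation offloading (MECO), mobiles save energy by sending part of their input data to a server at the base station (BS). Since they share one uplink, the BS must decide who offloads and how much. You, Huang, Chae and Kim [1, Theorem 1] answered this question for TDMA. Each mobile receives a priority that depends on its channel and its local computing energy. Mobiles above a common threshold offload everything, and those below it offload only what their deadline requires.

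That theorem assumes that one mobile transmits at a time. A receiver with successive interference cancellation can separate several mobiles, though in practice only a few. We find the optimal policy for every such receiver, and the energy that each additional decoding layer can save.

### A. Prior Work

The TDMA model was extended to unequal arrival times and deadlines in [2], where the general case is solved by block coordinate descent. For offloading with non-orthogonal access, Wang, Xu and Ding [3] compute the optimal partial-offloading policy by iterative Lagrange duality. The closest work is by Salmani and Davidson [4], [5], who use the whole multiple-access capacity region under power budgets. They show that TDMA can be optimal for equal channel gains and considerably worse for unequal ones. We know of no earlier threshold theorem for a limited number of simultaneous mobiles, and of no tight worst-case bound on the energy lost through that limit.

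Our layered description of the channel, including Lemmas 1 and 2(1), is the marginal-utility method of Tse and Hanly [6]. Dynamic programming for selecting a limited number of superposed users appears in [7]. For $J=1$, the time sharing in Lemma 3 has the same $1/x$ density as the minimax-regret price distribution of Bergemann and Schlag [8].

### B. Contribution and Organization

- *Optimal policy for every $J$:* Theorem 1 characterizes all optimal policies by a concave threshold curve and a group priority function. It reduces to [1, Theorem 1] for $J=1$. For $J=\infty$ it leads to an exact finite algorithm.
- *Energy cost of limited superposition:* Theorem 2, the main technical result, gives matching upper and lower bounds on the worst-case energy ratio for all $J$ and $\upsilon$. Proposition 1 does the same when offloading may be mandatory.
- *Extensions:* Theorem 3 covers a finite cloud and arbitrary time-frequency blocks.

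Sections II and III give the model and the problem. Sections IV–VI contain the three contributions, and Section VII concludes. The longer proofs are in the Appendix.

## II. System Model

Apart from the access scheme, the model is that of [1]. There are $K$ single-antenna mobiles, one BS, bandwidth $B$, noise power $N_0$ and a slot of duration $T$. Mobile $k$ has channel gain $h_k$ and weight $\beta_k>0$. Data sizes are measured in units of $BT/\ln2$ bits, that is, in nats per channel use.

### A. Multiple-Access Model

The slot is divided into finitely many *phases*, occupying fractions $\tau_i$ with $\sum_i\tau_i\le1$. In each phase, a *group* $\mathcal G$ of at most $J$ mobiles transmits. With received signal-to-noise ratios (SNRs) $q_k$, the rates $r_k\ge0$ must satisfy
$$\sum_{k\in\mathcal S}r_k\le\ln\Big(1+\sum_{k\in\mathcal S}q_k\Big),\qquad \mathcal S\subseteq\mathcal G. \tag{1}$$
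This is the Gaussian multiple-access capacity region, and coding across phases does not enlarge the set of deliverable data sizes [6]. Thus $J=\infty$ gives the optimum over all codes for independent data without feedback.

### B. Local-Computing Model

Mobile $k$ holds $R_k>0$ units of data and offloads $\ell_k\in[m_k,R_k]$. Here $m_k\ge0$ is the amount that its CPU cannot process in time. It needs $C_k$ cycles per bit and energy $P_k$ per cycle. Its weighted local energy is therefore $c_k(R_k-\ell_k)$, where $c_k=\beta_kC_kP_kBT/\ln 2$.

### C. Computation-Offloading Model

Transmitting at SNR $q_k$ for a fraction $\tau$ of the slot costs weighted energy $\tau a_kq_k$, where $a_k=\beta_kN_0T/h_k^2$. The ratio
$$\upsilon_k=\frac{c_k}{a_k}=\frac{BC_kP_kh_k^2}{N_0\ln2}$$
is the constant of the same name in [1].

A *stack* divides an interval $[0,S)$ into consecutive *layers*, each owned by one mobile. The owner of $[x,x')$ uses SNR $e^{x'}-e^x$ and obtains rate $x'-x$ when the layers are decoded from the top down. Write $k(z)$ for the owner of the point $z$. Index the mobiles so that $a_1\ge\dots\ge a_K$, and let $\delta_k=a_k-a_{k+1}$ with $a_{K+1}=0$.

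**Lemma 1.** *The least weighted power $\sum_k a_kq_k$ supporting the rates $r$ is attained by stacking the mobiles in the order $1,2,\dots,K$. It equals*
$$H(r)=\sum_k\delta_k\big(e^{r_1+\dots+r_k}-1\big)=\int_0^{S}a_{k(z)}e^z\,dz .$$

*Proof.* We have $\sum_k a_kq_k=\sum_k\delta_k(q_1+\dots+q_k)$. Apply (1) to each partial sum. The stack gives equality in all of them. ∎

## III. Multiuser MECO with $J$ Layers: Problem Formulation

By Lemma 1, a policy is specified by its fractions $\tau_i\ge0$ and rate vectors $r^{(i)}\ge0$. The weighted sum energy is minimized by solving
$$
\begin{aligned}
E_J=\min\ &\sum_i\tau_iH(r^{(i)})+\sum_kc_k(R_k-\ell_k)\\
\text{s.t. }&\ell=\sum_i\tau_ir^{(i)},\quad m_k\le\ell_k\le R_k,\quad\sum_i\tau_i\le1,\\
&\text{each } r^{(i)}\text{ has at most }J\text{ nonzero entries.}
\end{aligned}\tag{P1}
$$
For $J=1$ this is Problem P2 of [1]. The cloud capacity is infinite until Section VI.

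## IV. Multiuser MECO with $J$ Layers: Optimal Policy

### A. Group Priority Function

Given prices $w_k\ge0$, associate with mobile $k$ the function $w_k-a_ke^z$. We call it a *line*, since it is affine in $e^z$. Define
$$\varphi(\mathcal G;w)=\int_0^\infty\max_{k\in\mathcal G}(w_k-a_ke^z)^+dz,\qquad \Phi_J(w)=\max_{|\mathcal G|\le J}\varphi(\mathcal G;w).$$
The *envelope rates* of $\mathcal G$ give each mobile the length of the interval on which its line is positive and highest. Mobiles with identical lines may divide their common interval arbitrarily.

**Lemma 2.**

1. *The maximum of $w\cdot r-H(r)$ over rates supported on $\mathcal G$ is $\varphi(\mathcal G;w)$. It is attained exactly by the envelope rates.*
2. *Problem P1 has an optimal solution, and $E_J=\max_{w\ge0}D_J(w)$, where*
$$D_J(w)=\sum_k\min_{m_k\le\ell_k\le R_k}\big[c_k(R_k-\ell_k)+w_k\ell_k\big]-\Phi_J(w).$$

*Proof.* See Appendix A. ∎

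### B. Optimal Resource-Allocation Policy

**Theorem 1 (Threshold Curve).** *For every $J$ there is a concave nondecreasing function $\omega$ on $(0,\infty)$ with the following property. Put $w_k=\omega(a_k)$ and $\lambda^*=\Phi_J(w)$. A feasible policy is optimal if and only if these three conditions hold.*

1. *The offloaded sizes satisfy*
$$\ell_k\begin{cases}=m_k,&c_k<\omega(a_k),\\ \in[m_k,R_k],&c_k=\omega(a_k),\\ =R_k,&c_k>\omega(a_k).\end{cases}\tag{2}$$
2. *Every phase of positive length serves a group of priority $\varphi(\mathcal G;w)=\lambda^*$ at its envelope rates.*
3. *The phases fill the slot if $\lambda^*>0$.*

*Some optimal policy has at most $K+1$ phases.*

*Proof.* See Appendix B. ∎

**Remark 1 (Groups Need Not Be Enumerated).** Consider a line that does not appear on the upper envelope of all the lines and zero. On $z\ge 0$ it lies below a convex combination of two that do. Since $\varphi$ is convex and monotone in each line, it can be discarded.

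For the remaining lines, $\varphi(\mathcal G;w)$ is the sum of $\int_0^\infty(f-f')^+dz$ over consecutive lines $f,f'$ of $\mathcal G$, with the zero line appended. Hence $\Phi_J(w)$ is the length of a longest path with at most $J$ arcs. The concave function $D_J$ can thus be evaluated in $O(JK^2)$ operations.

### C. Special Cases

*1) TDMA:* Let $\psi(v)=v\ln v-v+1$ for $v\ge1$, and $\psi(v)=0$ for $v<1$. Then $\varphi(\{k\};c)=a_k\psi(\upsilon_k)$, which is $T$ times the priority in [1]. For $J=1$, the curve constructed in Appendix B is
$$\omega(a)=a\exp\!\Big(1+W_0\big(\tfrac{\lambda^*/a-1}{e}\big)\Big),$$
where $W_0$ is the Lambert function. So $c_k>\omega(a_k)$ exactly when $a_k\psi(\upsilon_k)>\lambda^*$, and a transmitting mobile has rate $\ln(\omega(a_k)/a_k)$. This is [1, Theorem 1].

*2) All codes:* Here the curve has a closed form in terms of the offloaded sizes.

**Corollary 1.** *For $J=\infty$ one phase suffices. A feasible vector $\ell$ is optimal if and only if (2) holds with*
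$$\omega(a)=\int_0^a\exp\Big(\sum_{j:\,a_j\ge t}\ell_j\Big)dt .$$
*An optimal $\ell$ can be computed exactly with $O(K\log K)$ arithmetic operations and comparisons, and $O(K)$ exponentials and logarithms.*

*Proof.* See Appendix C. ∎

**Remark 2 (Why a Curve Is Needed).** For $J\ge2$, a third mobile can reverse the decisions of two others. Take all $m_k=0$, and let mobiles A and B have $(a,c,R)=(1,4,\ln1.1)$ and $(4,8,\ln1.1)$.

- Add the mobile $(5,100,\ln3)$. Corollary 1 holds with $\omega(1)=3.3$ and $\omega(4)=12.3$. So A offloads everything and B nothing.
- Add $(1/2,100,\ln7)$ instead. Now $\omega(1)=4.4$ and $\omega(4)=7.7$. So B offloads everything and A nothing.

These optimal sizes are unique by strict convexity and involve only two transmitters, so they apply to every $J\ge2$. Hence no ranking computed from each mobile's own parameters tells which of A and B offloads.

## V. Multiuser MECO with $J$ Layers: Worst-Case Energy

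For $\upsilon>1$, let $\rho_J(\upsilon)$ be the supremum of $E_J/E_\infty$ over all systems, of any size, in which $m_k=0$ and $\upsilon_k\le\upsilon$ for every $k$.

Define $U(s)=0$ for $s<0$ and $U(0)=1$. On $[0,\infty)$, let $U$ be the continuous solution of
$$U'(s)=U(s)-U(s-1). \tag{3}$$
On $(0,1)$ we have $U'(s)=e^s$. For $s>1$, $U'(s)$ is the average of $U'$ over $(s-1,s)$. Hence $1\le U'\le e$ throughout. Put
$$\kappa_J=U(J)=\sum_{i=0}^{J-1}\frac{(-1)^i(J-i)^ie^{J-i}}{i!}\ \ge J+1 .$$
The function $U$ is the classical renewal function of the uniform distribution [9]. Its first values are $\kappa_1=e$, $\kappa_2\approx4.67$ and $\kappa_3\approx6.67$, and $\kappa_J=2J+2/3+o(1)$.

### A. Converting a Stack into $J$ Layers

The upper bound comes from an explicit schedule. Let $\theta(y)=(1-e^{-y})/y$, a decreasing function bounded by $\min\{1,1/y\}$.

**Lemma 3.** *Let $y>0$. The data carried by any stack of height $S\le(\kappa_J-1)y$ can be delivered with at most $J$ simultaneous mobiles. Each mobile spends at most $e^y\theta(y)$ times its energy in the stack.*

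*Proof.* At time $s\in[0,1)$, consider $\sigma=s,s+1,\dots,s+J-1$. For each $\sigma$, put $z=y(U(\sigma)-1)$. If $z<S$, give the layer $[yU(\sigma-1),yU(\sigma))$ to mobile $k(z)$. These layers form a stack with at most $J$ owners.

By (3), the layer has width $r=yU'(\sigma)\ge y$, so $r\,d\sigma=dz$. As $\sigma$ runs over $[0,J)$, $z$ runs once over $[0,(\kappa_J-1)y)$. Every mobile therefore delivers its original amount.

The SNR of the layer is $re^{z+y}\theta(r)\le e^y\theta(y)\,re^z$. Integrating over $\sigma$ gives the energy bound.

Finally, the group changes only finitely often. Average the rates and SNRs between changes. Concavity preserves (1). ∎

### B. Tight Bounds

The next lemma turns the worst-case problem into one about approximating a convex curve by $J$ lines.

**Lemma 4.** *Let $\Lambda\ge0$. Then $\rho_J(\upsilon)\le e^\Lambda$ if and only if every finite family of lines with $0\le w_k\le\upsilon a_k$ satisfies*
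$$\int_\Lambda^\infty V(z)\,dz\le\Phi_J(w),\qquad V(z)=\max_k(w_k-a_ke^z)^+. \tag{4}$$
*If (4) fails, some system with $\sum_kR_k\le\ln\upsilon-\Lambda$ has $E_J>e^\Lambda E_\infty$.*

*Proof.* See Appendix D. ∎

**Theorem 2 (Energy Cost of $J$ Layers).** *There is an absolute constant $\gamma>0$ such that the following hold for all integers $J\ge1$ and all $\upsilon>1$. Write $M=\ln\upsilon$.*

1. *We have $\gamma\bar\rho\le\rho_J(\upsilon)\le\bar\rho$, where*
$$\bar\rho=\upsilon^{1/\kappa_J}\min\{1,\kappa_J/M\}^{1-1/\kappa_J}.$$
2. *We have*
$$\gamma\,\frac{M(1+M)}{J(J+M)}\le\ln\rho_J(\upsilon)\le\frac1\gamma\,\frac{M(1+M)}{J(J+M)} .$$
3. *The TDMA ratio $\rho_1(\upsilon)$ is the unique $\rho\in(1,\upsilon)$ satisfying*
$$\int_{\ln\rho}^{M}\ \max_{1<v\le\upsilon}\frac{v-e^z}{\psi(v)}\,dz=1 .$$

*Proof.* See Appendices E–G. ∎

Part 1 is informative when the ratio is large, and Part 2 when it is close to one.

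**Remark 3 (TDMA versus Pairing).** The policy of [1] never uses more than $\upsilon^{1/e}$ times the energy of the best code. The exponent $1/e\approx0.368$ cannot be lowered. Allowing two simultaneous mobiles reduces the optimal exponent to $0.214$, and allowing three reduces it to $0.150$.

**Remark 4 (How Many Layers Are Needed?).** Let $0<\varepsilon\le1$. By Part 2, guaranteeing $E_J\le(1+\varepsilon)E_\infty$ takes $J=\Theta\big(1+\sqrt{M(1+M)/\varepsilon}\big)$ layers. This number does not depend on $K$.

When offloading may be mandatory, the total offloaded size takes the place of $\upsilon$.

**Proposition 1.** *Let the $m_k$ be arbitrary. Suppose an optimal policy for $J=\infty$ has $\sum_k\ell_k\le S$, and put $y=S/(\kappa_J-1)$. Then*
$$E_J\le\frac{e^y-1}{y}\,E_\infty .$$
*For every $J$ and $S>0$, this factor is optimal up to an absolute constant.*

*Proof.* The inequality follows from Lemma 3. Tightness is proved at the end of Appendix E. ∎

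## VI. Finite Cloud Capacity and Multiple Resource Blocks

Now divide the time-frequency plane into blocks $n=1,\dots,N$ of relative sizes $T_n$. Each block is time-shared among groups of at most $J$ mobiles. Mobile $k$ has energy coefficient $a_{k,n}\in(0,\infty]$ in block $n$, finite for at least one $n$. The value $\infty$ marks a block that it cannot use, for example one before its arrival or after its deadline.

Also impose a feasible cloud constraint $\sum_k\bar C_k\ell_k\le F$, where $\bar C_k=C_kBT/\ln2$.

**Theorem 3.** *There are $\mu^*\ge0$ and concave nondecreasing curves $\omega_1,\dots,\omega_N$, with $\omega_n(\infty)=\infty$, such that every optimal policy has the following form. Put $w_k=\min_n\omega_n(a_{k,n})$.*

1. *$\ell_k=R_k$ if $c_k-\mu^*\bar C_k>w_k$, and $\ell_k=m_k$ if $c_k-\mu^*\bar C_k<w_k$.*
2. *Mobile $k$ transmits only in blocks with $\omega_n(a_{k,n})=w_k$.*

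*Moreover, if all $m_k=0$ and $c_k\le\upsilon a_{k,n}$ for all $k,n$, then $E_J\le\rho_J(\upsilon)E_\infty$.*

*Proof.* See Appendix H. ∎

The worst-case ratio in this larger model is therefore again $\rho_J(\upsilon)$.

## VII. Conclusion

The threshold structure of optimal offloading holds for any number of superposed mobiles, once the priority threshold is replaced by a concave curve. The worst-case cost of allowing only $J$ layers is governed by the renewal constant $\kappa_J$. We determined that cost exactly for TDMA and up to absolute constants for every $J$.

For $J\ge2$ we have not found the best constants or a closed form for $\rho_J(\upsilon)$. Peak-power limits, and the indivisible sub-channel assignment of [1, Problem P4], are not covered.

## Appendix

### A. Proof of Lemma 2

By Lemma 1,
$$w\cdot r-H(r)=\int_0^S\big(w_{k(z)}-a_{k(z)}e^z\big)dz\le\varphi(\mathcal G;w).$$
The upper envelope visits the lines in order of decreasing $a_k$, so it defines a stack in the order of Lemma 1. Equality holds exactly for the envelope rates. This proves Part 1.

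Let $\mathcal E(\ell)$ be the least transmission energy that delivers $\ell\ge0$. Since $H$ is convex, one phase per group suffices. Since $H$ is also superlinear, $\tau H(x/\tau)$ is lower semicontinuous when assigned the value $\infty$ at $\tau=0$, $x\ne0$, and the value $0$ at the origin. By compactness, the minima defining $\mathcal E$ and $E_J$ are attained.

The function $\mathcal E$ is finite, nondecreasing and, by time sharing, convex. For $w\ge0$, Part 1 gives
$$\sup_{\ell\ge0}\,[w\cdot\ell-\mathcal E(\ell)]=\Phi_J(w).$$
Hence $E_J\ge D_J(w)$.

Extend $\mathcal E$ to $\mathbb R^K$ by $\mathcal E(\ell^+)$, which is finite and convex. At an optimal $\ell^*$, it has a subgradient $w$ such that $\ell^*$ minimizes $(w-c)\cdot\ell$ over the feasible box [10, Theorem 27.4]. Monotonicity gives $w\ge0$. Then $w\cdot\ell^*-\mathcal E(\ell^*)=\Phi_J(w)$, so $E_J=D_J(w)$. ∎

### B. Proof of Theorem 1

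Take a maximizer $w$ of $D_J$, and let $\lambda^*=\Phi_J(w)$. Raise $w_1,\dots,w_K$ in turn, each as far as the condition $\Phi_J(w)\le\lambda^*$ permits. This does not decrease $D_J$, so $w$ remains optimal. Afterwards, no coordinate can be raised without increasing $\Phi_J$.

Let $\omega(a)$ be the largest $p$ such that adding the line $p-ae^z$ to the family leaves $\Phi_J$ equal to $\lambda^*$. It is finite and at least $a$.

The enlarged $\Phi_J$ is convex in $(a,p)$, nonincreasing in $a$ and nondecreasing in $p$. Its sublevel set is therefore convex, and $\omega$ is concave and nondecreasing. Adding the line $p-a_ke^z$ with $p\ge w_k$ has the same effect as raising $w_k$ to $p$. Thus $\omega(a_k)=w_k$.

The energy of any feasible policy equals
$$\sum_k\big[c_k(R_k-\ell_k)+w_k\ell_k\big]-\sum_i\tau_i\big[w\cdot r^{(i)}-H(r^{(i)})\big].$$
By Lemma 2, this is at least $D_J(w)=E_J$, with equality exactly under the three stated conditions.

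Finally, fix the rate vectors and $\ell$ of an optimal policy. The fractions $\tau_i$ solve a linear program with $K+1$ constraints besides nonnegativity. A basic optimal solution has at most $K+1$ positive entries. ∎

### C. Proof of Corollary 1

By convexity, one phase suffices and the transmission energy is $H(\ell)$. Put $u_k=e^{\ell_1+\dots+\ell_k}$. Then $\partial H/\partial\ell_k=\sum_{j\ge k}\delta_ju_j=\omega(a_k)$, which proves the optimality criterion. The criterion can be written as (2) together with
$$u_0=1,\quad u_k=u_{k-1}e^{\ell_k},\quad w_{k+1}=w_k-\delta_ku_k,\quad w_{K+1}=0,$$
where $w_k=\omega(a_k)$.

We solve this system by propagating a polygonal curve, in the manner of dynamic programs for total variation [11]. First merge mobiles with equal $(a_k,c_k)$.

Let $\Gamma_k$ be the set of pairs $(u_k,w_{k+1})$ consistent with the conditions for mobiles $1,\dots,k$. Thus $\Gamma_0=\{1\}\times\mathbb R$. We obtain $\Gamma_k$ from $\Gamma_{k-1}$ in three steps.

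1. Cut $\Gamma_{k-1}$ at its point $(\hat u_k,c_k)$ of height $c_k$.
2. Multiply the first coordinate by $e^{R_k}$ on the lower part and by $e^{m_k}$ on the upper part. Join the parts by a horizontal segment.
3. Apply the map $(u,w)\mapsto(u,w-\delta_ku)$.

By induction, $\Gamma_k$ is a polygonal curve with vertical end rays, along which $w$ is nondecreasing and $u$ is nonincreasing. A horizontal segment of $\Gamma_{k-1}$ can occur only at a height $c_j$ with $j<k$ and $a_j=a_k$. After merging, the cut point is therefore unique.

Store the vertices in a balanced tree with lazily applied $2\times2$ matrices. Each update adds at most two vertices and takes $O(\log K)$ operations.

Find the point $(u_K,0)$ of $\Gamma_K$ and work backwards. Set $w_k=w_{k+1}+\delta_ku_k$. Then set $u_{k-1}$ to $u_ke^{-R_k}$, $\hat u_k$ or $u_ke^{-m_k}$, according as $w_k<c_k$, $w_k=c_k$ or $w_k>c_k$. Finally, $\ell_k=\ln(u_k/u_{k-1})$. ∎

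### D. Proof of Lemma 4

Put $\rho=e^\Lambda$. A change of variable gives $\rho\,\Phi_\infty(w/\rho)=\int_\Lambda^\infty V$.

Suppose (4) always holds. When all $m_k=0$,
$$D_J(w)=\sum_kR_k\min\{w_k,c_k\}-\Phi_J(w),$$
so there is a maximizer with $w\le c$. For this $w$,
$$\rho E_\infty\ge\rho D_\infty(w/\rho)=R\cdot w-\int_\Lambda^\infty V\ge R\cdot w-\Phi_J(w)=E_J.$$

Conversely, suppose a family violates (4). Set $c=w$, and let $R$ be the envelope rates of the whole family at prices $w/\rho$. Delete the mobiles with $R_k=0$, which cannot increase $\Phi_J$. Then $\sum_kR_k\le\ln\upsilon-\Lambda$. Offloading everything in one stack gives
$$\rho E_\infty\le\rho H(R)=R\cdot w-\int_\Lambda^\infty V<R\cdot w-\Phi_J(w)\le E_J. \qquad ∎$$

### E. Proof of Theorem 2, Part 1

Write $\kappa=\kappa_J$.

*Step 1: Upper bound.* Choose $y>0$ with $\upsilon=e^{\kappa y}\theta(y)$, and put $\rho=e^y\theta(y)\ge1$. Take an optimal stack for $J=\infty$. Transmit its part below height $(\kappa-1)y$ by Lemma 3, and compute the rest locally. At a height $z\ge(\kappa-1)y$, the local cost per unit of data satisfies
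$$c_k\le\upsilon a_k=\rho e^{(\kappa-1)y}a_k\le\rho\,a_ke^z .$$
Hence $E_J\le\rho E_\infty$. Since $y\ge M/\kappa$,
$$\rho=\upsilon^{1/\kappa}\theta(y)^{1-1/\kappa}\le\bar\rho .$$

*Step 2: Families generated by a measure.* For a finite measure $\nu$ on $(0,M]$, define
$$f_t(z)=\int_{[t,M]}(1-e^{z-b})\,d\nu(b),\qquad V(z)=\int(1-e^{z-b})^+d\nu(b). \tag{5}$$
Each nonzero $f_t$ is a line with $0\le w\le\upsilon a$, and $V=\sup_tf_t^+$. Finite subfamilies approach $V$ monotonically. By Lemma 4, $\rho_J(\upsilon)>e^\Lambda$ whenever $\int_\Lambda^\infty V$ exceeds the supremum of the priorities of groups of at most $J$ such lines.

Consider a group $f_{t_1},\dots,f_{t_j}$ with $t_1<\dots<t_j$. Its *cells* are $I_i=[t_i,t_{i+1})$ for $i<j$, and $I_j=[t_j,M]$. The slopes are ordered. So there are $0=x_0\le x_1\le\dots\le x_j$ such that $f_{t_i}$ is the positive envelope on $(x_{i-1},x_i)$, and the envelope vanishes beyond $x_j$. Summation by parts gives the priority
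$$\varphi=\sum_{i=1}^j\int_{I_i}\int_0^{x_i}(1-e^{z-b})\,dz\,d\nu(b). \tag{6}$$

*Step 3: A covering inequality.* Define measures on $[0,J]$ by
$$\alpha[0,s]=U(s),\qquad\tilde\nu[s,J]=U(J-s).$$
They have unit atoms at $0$ and $J$, respectively, and densities in $[1,e]$ elsewhere. Both have total mass $\kappa$.

Take $0\le\sigma_1<\dots<\sigma_j\le J$ with $j\le J$, and put $\sigma_{j+1}=J$ and $d_i=\sigma_{i+1}-\sigma_i$. Let $W_i=\tilde\nu[\sigma_i,\sigma_{i+1})$, with the last interval closed. We claim that
$$\sum_iW_iU(\sigma_i)\le\int U\,d\tilde\nu-\kappa-\frac12\sum_i\big((d_i-1)^+\big)^2 . \tag{7}$$

Regard $\pi=\alpha\otimes\tilde\nu$, restricted to pairs $p\le p'$, as a measure on intervals $[p,p']$. The left side of (7) is the measure of the intervals containing some $\sigma_i$. Call an interval *short* if $p'-p<1$, and *long* otherwise.

The measure of the short intervals containing a point $s\in[0,J]$ does not depend on $s$. Indeed, as $s$ increases, short intervals enter at the rate
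$$U'(s)\,[U(J-s)-U(J-s-1)]$$
and leave at the rate
$$U'(J-s)\,[U(s)-U(s-1)].$$
By (3), both rates equal $U'(s)U'(J-s)$. The atoms cause no jumps, because no interval enters at $0$ or leaves at $J$ while $s$ stays in $[0,J]$.

Call this common measure $\pi_0$, and let $Q=\pi(\text{long})+J\pi_0$. The long intervals lying strictly between $\sigma_i$ and $\sigma_{i+1}$ contain none of the chosen points. Their measure is at least $\frac12((d_i-1)^+)^2$, since both densities are at least one. A union bound for the short intervals now gives
$$\sum_iW_iU(\sigma_i)\le Q-\frac12\sum_i\big((d_i-1)^+\big)^2 .$$

To evaluate $Q$, use the points $s,s+1,\dots,s+J-1$ with $0<s<1$. Every long interval contains one of them, and no short interval contains two. They therefore cover measure exactly $Q$. Counting each interval at the first point that it contains gives
$$Q=\sum_{i=0}^{J-1}U'(s+i)\,U(J-s-i).$$
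Averaging over $s$ yields
$$Q=\int_0^JU'(s)U(J-s)\,ds=\int U\,d\tilde\nu-\kappa .$$
This proves (7).

*Step 4: Lower bound.* If $M\le\kappa$, then $\bar\rho\le e$ and there is nothing to prove. Otherwise choose $y\ge1$ with $M=\kappa y-\ln y$. Let $\nu$ be the image of $\tilde\nu$ under the increasing map
$$b(s)=yU(s)-\ln y,$$
whose range lies in $[1,M]$.

Consider a group with $t_i=b(\sigma_i)$, and put $A_i=\int_{I_i}e^{-b}d\nu\le W_i$. The $i$th term of (6) satisfies
$$\int_0^{x_i}(W_i-A_ie^z)\,dz\le W_i\ln(W_i/A_i).$$
We have $b'\le ey$. There are two cases.

- If $d_i<1/y$, then $\ln(W_i/A_i)\le b(\sigma_i)+e$.
- If $d_i\ge1/y$, then $A_i\ge e^{-b(\sigma_i)}\int_0^{1/y}e^{-eyt}dt\ge e^{-b(\sigma_i)}/(3y)$.

In both cases,
$$\ln(W_i/A_i)\le yU(\sigma_i)+e+\ln^+W_i .$$
Also $W_i\le1+ed_i$. Define the finite absolute constant
$$\xi=\sup_{d\ge0}\Big[(1+ed)\ln(1+ed)-\tfrac12\big((d-1)^+\big)^2\Big].$$
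Using (7), $y\ge1$ and $j\le\kappa$, we find that every group has priority
$$\varphi\le y\int U\,d\tilde\nu-\kappa\,(y-e-\xi).$$
On the other hand,
$$\int_\Lambda^\infty V\ge\int(b-\Lambda-1)\,d\nu=y\int U\,d\tilde\nu-\kappa\,(\ln y+\Lambda+1).$$

Put $\xi'=2+e+\xi$ and $\Lambda=y-\ln y-\xi'$. If $\Lambda\ge0$, Step 2 gives $\rho_J(\upsilon)>e^\Lambda$. If $\Lambda<0$, this holds trivially. Therefore
$$\rho_J(\upsilon)\ge e^{-\xi'}\,\frac{e^y}{y}=e^{-\xi'}\upsilon^{1/\kappa}y^{-(1-1/\kappa)} .$$
Since $\ln y\le\kappa y/2$, we have $y\le2M/\kappa$. Hence $\rho_J(\upsilon)\ge\frac12e^{-\xi'}\bar\rho$. ∎

*Tightness in Proposition 1.* Apply Step 4 with $y=(S-\xi')/(\kappa-1)$. If $y<1$ or $\Lambda<0$, the factor in Proposition 1 is bounded by an absolute constant. Otherwise, Lemma 4 gives a system with total input at most $M-\Lambda=S$ and ratio greater than $e^{y-\xi'}/y$. Finally, $y\ge S/(\kappa-1)-\xi'$, and the logarithm of $(e^y-1)/y$ has derivative at most one. ∎

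### F. Proof of Theorem 2, Part 2

*Upper bound.* If $J<4(1+M)$, the claim follows from $\ln\rho_J\le M/\kappa_J\le M/J$. Otherwise put $\Lambda=16M(1+M)/J^2\le1$. Since $J+M\le 2J$, it suffices to verify (4) for this $\Lambda$.

The envelope $V$ of a finite family is convex and piecewise affine in $e^z$, and vanishes for $z\ge M$. On $z\ge0$, it therefore has the form (5) for a discrete $\nu$. For $t>0$, each $f_t$ is a line of the family or zero. Define
$$t_0=0,\qquad t_1=\Lambda,\qquad t_{i+1}=t_i+\sqrt{\Lambda\min\{1,t_i\}/2}\quad(i\ge1).$$
For $\Lambda\le t_i<1$, we have $\sqrt{t_{i+1}}-\sqrt{t_i}\ge\sqrt\Lambda/4$. For $t_i\ge1$, we have $t_{i+1}-t_i\ge\sqrt\Lambda/4$. Thus $\max\{t_J,\sqrt{t_J}\}\ge J\sqrt\Lambda/4$, which implies $t_J\ge M$.

Use the line $f_{t_{i+1}}$ on $[t_i,t_{i+1}]$ for $0\le i<J$. Compared with $\int_0^\infty V$, a unit mass of $\nu$ at $b\in[t_i,t_{i+1})$ loses
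$$\int_{t_i}^b(1-e^{z-b})\,dz .$$
For $i=0$, this equals the contribution of that mass to $\int_0^\Lambda V$. For $i\ge1$, the loss is at most $(t_{i+1}-t_i)^2/2=\Lambda\min\{1,t_i\}/4$. By concavity in $z$, its contribution to $\int_0^\Lambda V$ is at least
$$\Lambda(1-e^{-b})/2\ge\Lambda\min\{1,b\}/4 .$$
The total loss is therefore at most $\int_0^\Lambda V$, which proves (4).

*Lower bound.* Let $\nu$ in (5) be Lebesgue measure on $(0,M]$. For a given group, put $x(b)=x_i$ on $I_i$, and $x(b)=0$ for $b<t_1$. With $\Delta=b-x(b)$, formula (6) gives
$$\int_0^\infty V-\varphi=\int_0^M(\Delta-1+e^{-\Delta})\,db\ge\frac13\int_0^M\min\{\Delta^2,|\Delta|\}\,db .$$
The function $x$ takes at most $J+1$ values. So $|\Delta|\ge\eta:=M/(4(J+1))$ on a set of measure at least $M/2$. Every group thus loses at least $M\min\{\eta^2,\eta\}/6$.

Since $\int_0^\Lambda V\le\Lambda V(0)\le\Lambda M\min\{1,M\}$, Step 2 of Appendix E gives
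$$\ln\rho_J(\upsilon)\ge\frac{\min\{\eta^2,\eta\}}{6\min\{1,M\}}\ge\frac{1+M}{12M}\cdot\frac{\eta^2}{1+\eta}.$$
The right side is at least an absolute constant times $M(1+M)/(J(J+M))$. ∎

### G. Proof of Theorem 2, Part 3

For $0<z<M$, let $g(z)$ be the integrand in the statement. If $\Phi_1(w)=0$, then (4) is trivial. Otherwise scale the family so that $\Phi_1(w)=1$. Each line then satisfies $a_k\psi(w_k/a_k)\le1$, so $V\le g$ on $(0,M)$.

Conversely, the lines $(v-e^z)/\psi(v)$ with $1<v\le\upsilon$ all have priority one. Finite subfamilies of them have envelopes increasing to $g$.

By Lemma 4, $\rho_1(\upsilon)\le\rho$ if and only if $\int_{\ln\rho}^Mg\le1$. On $(1,\upsilon]$, this integral is continuous and strictly decreasing in $\rho$, and it vanishes at $\rho=\upsilon$. Taking $v=e^{2z}$ shows that $g(z)\ge(1+o(1))/(2z)$ as $z\downarrow0$. So the integral diverges as $\rho\downarrow1$, and the stated equation has a unique solution. ∎

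### H. Proof of Theorem 3

Let $\Phi_{J,n}$ be the maximum group priority in block $n$. The least transmission energy over all blocks is again finite, convex and nondecreasing. Its conjugate on $w\ge0$ is $\sum_nT_n\Phi_{J,n}(w)$.

Repeat Appendix A with the box intersected with the cloud constraint. Linear-programming duality supplies a multiplier $\mu^*\ge0$, and the dual function becomes
$$\sum_k\min_{m_k\le\ell_k\le R_k}\big[c_k(R_k-\ell_k)+(w_k+\mu^*\bar C_k)\ell_k\big]-\mu^*F-\sum_nT_n\Phi_{J,n}(w).$$

Raise each $w_k$ as far as possible without increasing any $\Phi_{J,n}$. Define $\omega_n$ in each block as in Appendix B. Then $w_k=\min_n\omega_n(a_{k,n})$, and equality between primal and dual values gives the first assertion.

If mobile $k$ transmits in block $n$, it owns a layer of positive width in a group of maximum priority. Raising $w_k$ would increase $\Phi_{J,n}$, so $\omega_n(a_{k,n})=w_k$. This is the second assertion.

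For the energy bound, take an optimal policy for $J=\infty$. Treat each block as a separate single-slot system, whose inputs are the amounts that this policy sends in the block. The $J$-layer optimum of that system, including its local computing, costs at most $\rho_J(\upsilon)$ times the block's original transmission energy. No offloaded size increases, so the cloud constraint still holds. Summing over the blocks and adding the original local energy completes the proof. ∎
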